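\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Wg}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Graph curves, Cyclic cuts, and Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Green's conjecture for graph curves, which was proposed by Bayer and Eisenbud in 1991. A $3$-connected trivalent graph defines a canonically embedded union of lines. We show that, for all but finitely many graphs and over every field, the minimal free resolution of this curve first fails to be linear at step $c-2$, where $c$ is the least number of edges separating two cycles of the graph. This determines which graded Betti numbers are nonzero. In particular the shape of the Betti table is independent of the characteristic. Some exceptions are unavoidable. Bayer and Eisenbud proved the statement for planar graphs and conjectured it for ``most'' graphs.
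\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Finite graphs carry a theory of divisors parallel to the one on algebraic curves (\cite{BN}), and in both theories one would like to read geometry from free resolutions. For a graph $G$, linear equivalence of divisors is encoded by a binomial ideal $I_G$. Its minimal free resolution was found by Mohammadi and Shokrieh \cite{MS} and by Manjunath, Schreyer, and Wilmes \cite{MSW}. The syzygies are indexed by ways of cutting $G$ into connected pieces, and they do not depend on the base field. For a smooth curve, the guiding statement is Green's conjecture \cite{Green84}: the step at which the resolution of the canonical ring stops being linear is the Clifford index of the curve.

\medskip

We are interested in the version of Green's conjecture for graphs. Let $G$ be a $3$-connected trivalent graph of genus $g$. Take one projective line for each vertex, and glue two lines at a point for each edge. The result is the \emph{graph curve} $C_G$ of Bayer and Eisenbud \cite{BE}. It has no moduli, and its canonical embedding is an arrangement of $2g-2$ lines in $\PP^{g-1}$ which can be written down from the space of flows on $G$. Its Betti numbers are therefore invariants of the graph and of the characteristic.

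\medskip

The combinatorial Clifford index of $G$ is $c-2$, where $c=c(G)$ is the least number of edges in a cut having a cycle on each side. Bayer and Eisenbud conjectured that, at least for ``most'' graphs, the combinatorial Clifford index is the step at which the resolution of $C_G$ stops being linear. They proved this for planar graphs and for graphs of Clifford index zero. In the planar case $C_G$ is a hyperplane section of the Stanley--Reisner scheme of a triangulated sphere, so the methods available for monomial ideals apply. A general graph offers no such description. Green's conjecture has since been proved for general smooth curves by Voisin \cite{V1,V2} (see \cite{AFPRW} for large positive characteristic), and for ribbons, the other degeneration proposed by Bayer and Eisenbud, by Deopurkar \cite{Deo}. These results do not apply to graph curves, since Betti numbers can jump under specialization. Related line arrangements of higher degree are studied in \cite{BRSV}. To our knowledge the conjecture for graph curves has remained open.

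\medskip

In this paper we prove it, over every field, with ``most'' meaning ``all but finitely many.'' More precisely, if $g\geq 4c^3$ then the graded Betti numbers of the coordinate ring of $C_G$ satisfy
\[
\beta_{i,i+1}\neq 0 \iff 1\leq i\leq g-c \ , \qquad
\beta_{i,i+2}\neq 0 \iff c-2\leq i\leq g-3
\]
(Theorem~\ref{thm:main}). Every trivalent graph has $g\geq 2^{c/2}$, so the hypothesis excludes only finitely many graphs in total, and none with $c\geq 36$. Some graphs must be excluded (Example~\ref{exam:petersen}); we do not determine the exact list. The absence of any condition on the characteristic is in contrast with Green's conjecture for smooth curves, which fails in small characteristic (\cite{Schreyer,BS}).

\medskip

The proof goes as follows. We view a linear syzygy as a map into an exterior algebra. We then project the curve from the lines corresponding to a subtree of $G$ with exactly $c-3$ vertices. After this projection the syzygy can be normalized to vanish at the $c-1$ points to which the neighboring lines are contracted. This is precisely the amount of vanishing needed for Green's linear syzygy theorem \cite{Green99}, and the hypothesis of that theorem turns into an inequality about cuts of $G$. So every such projection kills the syzygy. On the other hand, a large graph has so many independent subtrees that a nonzero syzygy must survive one of the projections. Projection of syzygies is a classical technique, due to Ehbauer \cite{Ehbauer} and developed by Aprodu (see \cite{AN}). What is new here is the choice of centers, and the extra vanishing that they produce.

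\medskip

The paper is organized as follows. In \S\ref{sec:Background} we fix our notation for graphs and graph curves. In \S\ref{sec:comalg} we describe linear syzygies in the form that we need and recall Green's theorem. The combinatorial work is done in \S\ref{sec:Trees}. In \S\ref{sec:Syzygy} we construct syzygies from cuts and prove that there are no longer ones. In \S\ref{sec:betti} we deduce the description of the Betti table and give an application to smooth curves over valued fields.

\section{Definitions and background}
\label{sec:Background}

\subsection{Graphs and cuts}
Throughout, $G$ is a finite simple $3$-connected trivalent graph containing two disjoint cycles. (The last condition excludes only $K_4$ and $K_{3,3}$.) Its \emph{genus} $g$ is its first Betti number, so $|V(G)|=2g-2$.

For $A\subseteq V(G)$ we write $\bar A=V(G)\backslash A$, and $g(A)$ for the first Betti number of the induced subgraph $G[A]$. We say that $A$ is connected, or is a tree, if $G[A]$ is. We call $A$ \emph{cyclic} if $g(A)>0$. For disjoint $A$ and $B$ let $d(A,B)$ be the number of edges between them, and put $d(A)=d(A,\bar A)$. If $A$ has $\kappa$ components, counting edges gives
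\begin{equation}\label{eq:legs}
d(A)=|A|+2\kappa-2g(A) \ .
\end{equation}
We let $N(A)$ denote the set of vertices outside $A$ that have a neighbor in $A$.

\begin{Definition}
The \emph{cyclic connectivity} of $G$ is
\[
c=c(G)=\min\{d(A):\, A \text{ and } \bar A \text{ are both cyclic}\} \ .
\]
\end{Definition}

We have $c\geq 3$. If $A$ attains the minimum then $A$ and $\bar A$ are connected, since otherwise a cyclic component would give a smaller cut.

\begin{Remark}
The cuts with two connected sides are the connected $2$-flags of \cite{MS}, and they index a minimal generating set of $I_G$. Thus $c$ is the least degree of one of these generators for which neither side is a tree.
\end{Remark}

\begin{Lemma}\label{lem:girth}
Every cycle of $G$ has length at least $c$, and $g\geq 2^{c/2}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:legs} each side of a minimum cyclic cut has at least $c$ vertices, so $|V(G)|\geq 2c$. Let $A$ be the vertex set of a shortest cycle, so that $d(A)=|A|$. If $|A|<c$ then $\bar A$ is a forest. Then $|\bar A|<|A|$ by \eqref{eq:legs}, and $|V(G)|<2c$, a contradiction.

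The second assertion is the Moore bound. A trivalent graph of girth at least $c$ has at least $2^{c/2+1}-2$ vertices if $c$ is even, and at least $3\cdot 2^{(c-1)/2}-2$ vertices if $c$ is odd.
\end{proof}

\subsection{Flows and graph curves}
Let $K$ be a field. Betti numbers do not change under field extension, so we assume that $K$ is algebraically closed. Fix an orientation of $G$. Let $F=H_1(G,K)$ be the space of flows, and let $U=F^{\ast}$. Both have dimension $g$. Each edge $e$ defines a nonzero element $x_e\in U$, namely $z\mapsto z(e)$.

For $A\subseteq V(G)$ let $U_A\subseteq U$ be the span of the $x_e$ for which $e$ has at least one end in $A$. Let $F(A)\subseteq F$ be the space of flows supported on $G[A]$. Then
\begin{equation}\label{eq:dual}
U/U_A=F(\bar A)^{\ast} \quad\text{and}\quad \dim U_A=g-g(\bar A) \ .
\end{equation}
For a vertex $v$ the space $U_v$ has dimension $2$. Adding one vertex at a time, we see that
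\begin{equation}\label{eq:conn}
\dim U_A\leq |A|+1 \quad\text{if $A$ is connected.}
\end{equation}

\begin{Definition}
The \emph{graph curve} of $G$ is the union of lines
\[
C_G=\bigcup_{v\in V(G)}\PP(U_v)\ \subset\ \PP(U)=\PP^{g-1} \ .
\]
We let $R=\Sym(F)$ be the ring of polynomial functions on $U$, and $J_G\subset R$ the ideal of $C_G$. We write $\beta_{i,j}=\dim\Tor_i^R(R/J_G,K)_j$.
\end{Definition}

The following is due to Bayer and Eisenbud \cite{BE}. We include a proof to make it clear that the characteristic plays no role.

\begin{Proposition}\label{prop:gor}
The ring $R/J_G$ is the canonical ring of the nodal curve with dual graph $G$ and rational components. It is Gorenstein, and
\begin{equation}\label{eq:sym}
\beta_{i,j}=\beta_{g-2-i,\,g+1-j} \ .
\end{equation}
\end{Proposition}

\begin{proof}
Let $X=\bigcup_v X_v$ be this nodal curve. Its dualizing sheaf $\omega$ has degree one on each $X_v$, and taking residues at the nodes identifies $H^0(\omega)$ with $F$. We claim that $\Sym^m F\to H^0(\omega^{m})$ is onto for $m\geq 2$.

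Let $e=\{u,v\}$ be an edge. Since $G$ is $3$-connected, there are cycles $z$ and $z'$ through $e$ whose only common vertices are $u$ and $v$. There is also a cycle $z''$ through $v$ that avoids $u$. The section $z^{m-1}z'$ vanishes at every node except $e$. So it remains to obtain the sections vanishing at all nodes. These form the space $\bigoplus_v H^0(X_v,\mathcal{O}(m-3))$, which is zero if $m=2$. The cubic $zz'z''$ is nonzero on $X_v$ and zero on every other component. Its multiples by forms of degree $m-3$ in $z$ and $z'$ give the summand indexed by $v$. This proves the claim.

It follows that $\omega$ embeds $X$ as $C_G$ and that $R/J_G=\bigoplus_{m\geq 0}H^0(\omega^m)$. This ring is Cohen--Macaulay of dimension two. By Serre duality its canonical module is $(R/J_G)(1)$. Hence its minimal free resolution has length $g-2$, ends with $R(-g-1)$, and is self-dual.
\end{proof}

Since $J_G$ contains no linear form, \eqref{eq:sym} shows that the only Betti numbers that can be nonzero, other than $\beta_{0,0}=\beta_{g-2,g+1}=1$, are $\beta_{i,i+1}$ and $\beta_{i,i+2}$ with $1\leq i\leq g-3$.

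\section{Commutative algebra: linear syzygies}
\label{sec:comalg}

The material in this section is known. Our purpose is to put it in a form adapted to line arrangements.

\subsection{Syzygies as linear maps}

\begin{Definition}
Let $1\leq k\leq g-1$. A \emph{$k$-cocycle} is a linear map $\varphi\colon U\to\Wg^kU$ such that the quadratic map
\[
q_\varphi\colon U\to\Wg^{k+1}U \ , \qquad q_\varphi(x)=x\wedge\varphi(x)
\]
vanishes on $U_v$ for every $v\in V(G)$. It is \emph{trivial} if $q_\varphi$ vanishes on all of $U$.
\end{Definition}

\begin{Lemma}\label{lem:koszul}
We have $\beta_{g-k,\,g-k+1}=0$ if and only if every $k$-cocycle is trivial.
\end{Lemma}

\begin{proof}
Put $i=g-k$. Then $\beta_{i,i+1}$ is the dimension of the middle homology of the Koszul complex
\[
\Wg^{i+1}F\longrightarrow\Wg^iF\otimes F\longrightarrow\Wg^{i-1}F\otimes(R/J_G)_2 \ .
\]
We regard elements of these spaces as polynomial maps from $\bigcup_vU_v$ to $\Wg F$. The differential then contracts the value at $x$ with $x$. A generator of $\Wg^gU$ identifies $\Wg^jF$ with $\Wg^{g-j}U$, and turns contraction with $x$ into exterior multiplication by $x$, up to sign. So the kernel in the middle is the space of $k$-cocycles. The same complex with $R_2$ in place of $(R/J_G)_2$ is exact. Therefore the image in the middle consists of those $\varphi$ with $q_\varphi=0$ on $U$.
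\end{proof}

Every cocycle is trivial on each line separately:

\begin{Lemma}\label{lem:local}
Let $\varphi$ be a $k$-cocycle. For each vertex $v$ there is an $\alpha_v\in\Wg^{k-1}U$ such that $\varphi(x)=x\wedge\alpha_v$ for all $x\in U_v$. If $e=\{u,v\}$ is an edge, then $\alpha_u-\alpha_v$ is divisible by $x_e$.
\end{Lemma}

\begin{proof}
Let $x,y$ be a basis of $U_v$. Since $q_\varphi(x)=q_\varphi(y)=0$ we can write $\varphi(x)=x\wedge a$ and $\varphi(y)=y\wedge b$. From $q_\varphi(x+y)=0$ we get $x\wedge y\wedge(b-a)=0$. Hence $b-a=x\wedge s+y\wedge t$ for some $s$ and $t$, and we take $\alpha_v=a+x\wedge s=b-y\wedge t$. For the last assertion, note that $x_e\wedge\alpha_u=\varphi(x_e)=x_e\wedge\alpha_v$.
\end{proof}

\subsection{Green's linear syzygy theorem}
Let $W$ be a finite-dimensional vector space, and let $M=\bigoplus_{i\geq0}M_i$ be a finitely generated graded $\Sym(W)$-module with $M_0\neq0$. Consider the affine algebraic set of \emph{rank one relations}
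\[
\mathcal{A}(M)=\{w\otimes m\in W\otimes M_0:\, wm=0 \text{ in } M_1\} \ .
\]

\begin{Theorem}[Green \cite{Green99}]\label{thm:green}
If $p\geq\dim M_0$ and $p>\dim\mathcal{A}(M)$ then $\Tor_p^{\Sym(W)}(M,K)_p=0$. That is, the Koszul differential
\[
\Wg^pW\otimes M_0\longrightarrow\Wg^{p-1}W\otimes M_1
\]
is injective.
\end{Theorem}

This holds in every characteristic. For a proof see also \cite[Theorem~7.1]{Eis}.

\section{Subtrees of trivalent graphs}
\label{sec:Trees}

In this section we assume that
\begin{equation}\label{eq:standing}
c\geq4 \quad\text{and}\quad g\geq 2c-2 \ .
\end{equation}
The results needed later are Lemma~\ref{lem:center}, Proposition~\ref{prop:ineq}, and Proposition~\ref{prop:packing}.

\subsection{Centers}

\begin{Definition}
A \emph{center} is a connected set $S\subseteq V(G)$ with exactly $c-3$ vertices. We write $S^+=S\cup N(S)$.
\end{Definition}

\begin{Lemma}\label{lem:center}
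Let $S$ be a center.
\begin{itemize}
\item[(a)] $S$ and $S^+$ are trees, $|N(S)|=c-1$, and each vertex of $N(S)$ has exactly one neighbor in $S^+$.
\item[(b)] The complements of $S$ and of $S^+$ are connected.
\item[(c)] $\dim U_S=c-2$ and $\dim U_{S^+}=2c-3$. The images of the spaces $U_w$ in $U/U_S$, for $w\in N(S)$, are independent one-dimensional subspaces.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By Lemma~\ref{lem:girth} the set $S$ is a tree, so $d(S)=c-1$. If two edges leaving $S$ ended at equal or adjacent vertices, we would get a cycle of length at most $c-1$. This proves (a). In particular $|S^+|=2c-4$ and $d(S^+)=2c-2$.

\medskip

(b) By \eqref{eq:standing} the complement of $S^+$ has at least $2c-2$ vertices. By \eqref{eq:legs} it is not a forest, so it has a cyclic component $Y$. Suppose that it has another component $B$. Then $\bar Y$ contains $S^+\cup B$, which is cyclic because $d(B,S^+)=d(B)\geq3$. Hence $d(Y)\geq c$, and so $d(B)\leq c-2$. It follows that $B$ is a tree, and $1\leq|B|\leq c-4$ by \eqref{eq:legs}. In particular $c\geq5$.

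Suppose that $y\in B$ has two neighbors $w_1,w_2\in N(S)$. Let $s_1,s_2$ be their neighbors in $S$. By Lemma~\ref{lem:girth} the distance from $s_1$ to $s_2$ in $G[S]$ is at least $c-4$. So $G[S]$ is a path, and $s_1,s_2$ are its two distinct ends. There are two cases.

$\bullet$ If $B=\{y\}$ then $y$ has three neighbors in $N(S)$. Any two of them are attached to different ends of the path $G[S]$, which is impossible.

$\bullet$ If $|B|\geq2$ then $G[B]$ has two leaves $y$ and $y'$. Each has two neighbors in $N(S)$, so each is joined through $N(S)$ to the same end of $G[S]$. Together with the path from $y$ to $y'$ in $B$ this gives a cycle of length at most $|B|+3\leq c-1$, which is again impossible.

Thus the complement of $S^+$ is connected. Each vertex of $N(S)$ has a neighbor in it, so $\bar S$ is connected as well.

\medskip

(c) Removing a tree $A$ from $G$ removes $|A|$ vertices and $2|A|+1$ edges. If $\bar A$ is connected, \eqref{eq:dual} therefore gives $\dim U_A=|A|+1$. We apply this to $S$ and $S^+$. Finally, the $c-1$ images in the statement have dimension at most one, and they span the space $U_{S^+}/U_S$ of dimension $c-1$.
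\end{proof}

\subsection{Cuts in the complement of a center}
The next inequality will bound the dimension of the set of rank one relations.

\begin{Proposition}\label{prop:ineq}
Let $S$ be a center, and let $\bar S=H\sqcup H'$ be a partition with $N(S)\subseteq H'$. Assume that $H$ is nonempty, that every component of $H$ is cyclic, and that $H'$ is cyclic. Then
\[
g(H)+g(H')\leq g-2c+3 \ .
\]
\end{Proposition}

\begin{proof}
Suppose that $H$ has $a\geq1$ components. Write $H'=Y\sqcup Z$, where $Y$ is the union of the $b\geq1$ cyclic components of $H'$, and $Z$ is the union of its $t\geq0$ tree components. Put $\delta=d(H,H')$. No vertex of $H$ is adjacent to $S$, so $\delta=d(H)$.

By Lemma~\ref{lem:center} the set $\bar S$ is connected and $g(\bar S)=g-c+2$. Comparing Euler characteristics gives
\[
g-c+2=g(H)+g(H')+\delta-(a+b+t)+1 \ .
\]
So we must show that
\begin{equation}\label{eq:goal}
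\delta-t\geq c+a+b-2 \ .
\end{equation}

\medskip

$\bullet$ Assume that $a+b\geq3$. Each component of $H$ or of $Y$ is cyclic and has cyclic complement. Hence
\[
\delta\geq ac \quad\text{and}\quad d(Y,H)\geq bc-d(Y,S)\geq bc-(c-1) \ .
\]
A component $B$ of $Z$ has $d(B)=|B|+2$, and $d(B,S)\leq|B|$ by Lemma~\ref{lem:center}(a). So $d(B,H)\geq2$, and therefore $2t\leq d(Z,H)=\delta-d(Y,H)$. We obtain
\[
\delta-t\ \geq\ \frac{\delta+d(Y,H)}{2}\ >\ \frac{(a+b-1)c}{2}\ \geq\ c+a+b-3 \ .
\]
Since $\delta-t$ is an integer, \eqref{eq:goal} follows.

\medskip

$\bullet$ Assume that $a=b=1$. Let $B$ be a component of $Z$. Since $B$ is a tree, $U_B$ is spanned by the $x_e$ with $e$ leaving $B$, and a signed sum of all of these is zero. The edges from $B$ to $S$ vanish in $U/U_S$. So the image of $U_B$ in $U/U_S$ has dimension at most $d(B,H)-1$. By Lemma~\ref{lem:center}(c) its dimension is at least $|B\cap N(S)|=d(B,S)$. Summing over $B$ gives $d(Z,H)-t\geq d(Z,S)$. Therefore
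\[
\delta-t\geq d(Y,H)+d(Z,S)=d(Y\cup S)\geq c \ ,
\]
because $Y\cup S$ and its complement $H\cup Z$ are both cyclic. This is \eqref{eq:goal}.
\end{proof}

\subsection{Independent centers}
This is the only place where we need the genus to be large.

\begin{Proposition}\label{prop:packing}
Assume that $g>c(c-1)(4c-5)$. Then $F$ has a basis with the following property: for any $c$ of its elements there is a center $S$ such that all of them lie in $F(\bar S)$.
\end{Proposition}

\begin{proof}
Let $S_1,\ldots,S_n$ be a maximal family of centers at pairwise distance at least $3$ in $G$.

\medskip

\noindent{\bf Claim 1.} $n>c(c-1)$.

\medskip

Let $X_i$ be the set of vertices at distance at most $2$ from $S_i$. It is connected and has at most $|S_i^+|+d(S_i^+)=4c-6$ vertices. By \eqref{eq:conn} we have $\dim U_{X_i}\leq4c-5$. Every cycle contains a center by Lemma~\ref{lem:girth}, so by maximality the complement of $\bigcup_iX_i$ is a forest. By \eqref{eq:dual} the spaces $U_{X_i}$ span $U$. Thus $g\leq n(4c-5)$, which proves the claim.

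\medskip

\noindent{\bf Claim 2.} Some $c+1$ of the $S_i$ have a union with connected complement.

\medskip

Let $Y$ be the complement of $\bigcup_iS_i$, and let $\kappa$ be its number of components. A vertex of $Y$ has at most one neighbor outside $Y$, by Lemma~\ref{lem:center}(a) and the distance condition. So every component of $Y$ is cyclic. If $\kappa\geq2$ it follows that
\[
\kappa c\leq d(Y)=n(c-1) \ .
\]
By Claim 1 the inequality $\kappa c\leq n(c-1)$ also holds if $\kappa=1$.

Now add the sets $S_i$ back to $Y$ one at a time. They are connected and pairwise nonadjacent, and $G$ is connected. So as long as the current set is disconnected, some remaining $S_i$ is adjacent to two of its components. After at most $\kappa-1$ steps we therefore reach a connected set, and it stays connected when further $S_i$ are added. The number of centers not used in these steps is at least $n-\kappa+1\geq n/c+1>c$. This proves the claim.

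\medskip

Say that $S_1,\ldots,S_{c+1}$ are as in Claim 2. Choose a spanning tree of the complement of their union, and attach each tree $G[S_i]$ to it by a single edge. This gives a spanning tree of $G$, and its fundamental cycles form a basis of $F$. The fundamental cycle of an edge $e$ can meet $S_i$ only if $e$ has an end in $S_i$. Hence it meets at most one $S_i$. So any $c$ fundamental cycles avoid one of $S_1,\ldots,S_{c+1}$.
\end{proof}

\section{Syzygies of graph curves}
\label{sec:Syzygy}

\subsection{Syzygies from cuts}
We begin with the easy direction. It is the analogue for graphs of the nonvanishing theorem of Green and Lazarsfeld \cite[Appendix]{Green84}; compare \cite{BE}.

\begin{Proposition}\label{prop:nonvanishing}
There is a nontrivial $c$-cocycle.
\end{Proposition}

\begin{proof}
Let $A$ and $B=\bar A$ be the sides of a minimum cyclic cut. They are connected, so $g=g(A)+g(B)+c-1\geq c+1$. We have $U_A+U_B=U$. By \eqref{eq:dual} the space $W=U_A\cap U_B$ has dimension $c-1$, and it is properly contained in both $U_A$ and $U_B$.

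Let $\eta$ generate $\Wg^{c-1}W$. Define $\varphi(x)=x\wedge\eta$ for $x\in U_A$, and $\varphi(y)=0$ for $y\in U_B$. The two formulas agree on $W$, so they define a linear map on $U$. It is a $c$-cocycle because every $U_v$ lies in $U_A$ or in $U_B$. For $x\in U_A\backslash W$ and $y\in U_B\backslash W$ we have $q_\varphi(x+y)=y\wedge x\wedge\eta\neq0$.
\end{proof}

\subsection{Projection from a center}
If $\varphi$ is a $(c-1)$-cocycle and $x\in U$, then $q_\varphi(x)\in\Wg^cU$ is an alternating $c$-form on $F$. The following is the main step of the paper.

\begin{Proposition}\label{prop:projection}
Assume \eqref{eq:standing}. Let $\varphi$ be a $(c-1)$-cocycle and let $S$ be a center. Then for every $x\in U$ the form $q_\varphi(x)$ restricts to zero on $F(\bar S)$.
\end{Proposition}

\begin{proof}
Let
\[
W=F(\bar S) \ , \qquad M_0=F(V(G)\backslash S^+)\subseteq W \ , \qquad p=g-2c+3\geq1 \ .
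\]
By Lemma~\ref{lem:center}(c) we have
\begin{equation}\label{eq:dims}
\dim W=p+c-1 \quad\text{and}\quad \dim M_0=p \ .
\end{equation}
Let $\pi\colon\Wg U\to\Wg W^{\ast}$ be the restriction map. Its kernel is the ideal generated by $U_S$. We must show that $\pi(q_\varphi(x))=0$ for all $x\in U$.

Choose elements $\alpha_v$ as in Lemma~\ref{lem:local}. Every edge $e$ of the tree $G[S^+]$ has an end in $S$, so $\pi(x_e)=0$. Hence $\pi(\alpha_v)$ has the same value $\alpha$ for all $v\in S^+$. Define
\[
\psi\colon U\to\Wg^{c-1}W^{\ast} \ , \qquad \psi(x)=\pi(\varphi(x))-\pi(x)\wedge\alpha \ .
\]
Then
\begin{equation}\label{eq:psi}
\pi(x)\wedge\psi(x)=\pi(q_\varphi(x)) \quad\text{for all } x\in U \ ,
\end{equation}
so it suffices to show that $\psi=0$.

By construction $\psi$ vanishes on $U_v$ for each $v\in S^+$, and hence on $U_{S^+}$. Since $U/U_{S^+}=M_0^{\ast}$, we may use \eqref{eq:dims} to regard $\psi$ as an element of
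\[
\Wg^{c-1}W^{\ast}\otimes M_0\ \cong\ \Wg^pW\otimes M_0 \ .
\]
Let $M\subseteq R/J_G$ be the $\Sym(W)$-submodule generated by $M_0$, graded so that $M_i\subseteq(R/J_G)_{i+1}$.

\medskip

\noindent{\bf Claim 1.} $\psi$ lies in the kernel of $\Wg^pW\otimes M_0\to\Wg^{p-1}W\otimes M_1$.

\medskip

Elements of $M_1$ are quadratic functions on $\bigcup_vU_v$. As in the proof of Lemma~\ref{lem:koszul}, the image of $\psi$ is, up to sign, the function $x\mapsto\pi(x)\wedge\psi(x)$ on $\bigcup_vU_v$. It is zero by \eqref{eq:psi}, because $\varphi$ is a cocycle.

\medskip

\noindent{\bf Claim 2.} $\dim\mathcal{A}(M)\leq p-1$.

\medskip

Let $z'\in W$ and $z\in M_0$ be nonzero flows with $z'z=0$ in $R/J_G$. Then on each plane $U_v$ one of the linear forms $z$ and $z'$ vanishes identically. In other words, the supports of the two flows have no vertex in common. Let $H$ be the vertex set of the support of $z$, and let $H'=\bar S\backslash H$. Then $z\in F(H)$ and $z'\in F(H')$. The set $H$ is disjoint from $S^+$. Every vertex of $H$ has at least two neighbors in $H$, so every component of $H$ is cyclic. The set $H'$ is cyclic because $z'\neq0$.

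Thus $\mathcal{A}(M)$ is covered by the cones of decomposable tensors in finitely many spaces $F(H')\otimes F(H)$, with $H$ and $H'$ as in Proposition~\ref{prop:ineq}, together with the origin. By that proposition each cone has dimension
\[
g(H)+g(H')-1\leq g-2c+2=p-1 \ .
\]

\medskip

By \eqref{eq:dims} and Claim 2, Theorem~\ref{thm:green} applies to $M$. So the map in Claim 1 is injective, and $\psi=0$.
\end{proof}

\subsection{The vanishing theorem}

\begin{Theorem}\label{thm:vanishing}
If $c\geq4$ and $g>c(c-1)(4c-5)$ then every $(c-1)$-cocycle is trivial.
\end{Theorem}

\begin{proof}
The hypothesis implies \eqref{eq:standing}. Let $\varphi$ be a $(c-1)$-cocycle and let $x\in U$. Take a basis of $F$ as in Proposition~\ref{prop:packing}. By Proposition~\ref{prop:projection} the $c$-form $q_\varphi(x)$ vanishes on any $c$ elements of this basis. Hence $q_\varphi(x)=0$.
\end{proof}

\begin{Remark}\label{rmk:radius}
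For graphs of small radius a weaker bound suffices. Suppose that $c\geq4$, that every vertex is within distance $\rho$ of a vertex $q$, and that $g>2c\rho+2$. Take a breadth-first spanning tree rooted at $q$. Any $c$ of its fundamental cycles lie in a connected set with at most $2c\rho+1$ vertices. By \eqref{eq:dual} and \eqref{eq:conn} the complement of this set is cyclic, so it contains a center. Thus the conclusion of Proposition~\ref{prop:packing} holds, and so do those of Theorem~\ref{thm:vanishing} and Theorem~\ref{thm:main}.
\end{Remark}

\section{Betti numbers}
\label{sec:betti}

We can now prove the result stated in the introduction, under a slightly weaker hypothesis.

\begin{Theorem}\label{thm:main}
Let $G$ be a $3$-connected trivalent graph of genus $g$ and cyclic connectivity $c$, and assume that $g>c(c-1)(4c-5)$. Then over every field
\begin{itemize}
\item[(i)] $\beta_{i,i+1}\neq0$ if and only if $1\leq i\leq g-c$,
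\item[(ii)] $\beta_{i,i+2}\neq0$ if and only if $c-2\leq i\leq g-3$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:koszul} and Proposition~\ref{prop:nonvanishing} we have $\beta_{g-c,\,g-c+1}\neq0$. We also have $\beta_{g-c+1,\,g-c+2}=0$. For $c\geq4$ this follows from Lemma~\ref{lem:koszul} and Theorem~\ref{thm:vanishing}. For $c=3$ this number equals $\beta_{0,2}=0$ by \eqref{eq:sym}.

Since $J_G$ contains no linear form and the resolution is minimal, the vanishing of $\beta_{i,i+1}$ for some $i\geq1$ implies that of $\beta_{i+1,i+2}$. This proves (i). Part (ii) follows because $\beta_{i,i+2}=\beta_{g-2-i,\,g-1-i}$ by \eqref{eq:sym}.
\end{proof}

\begin{Corollary}\label{cor:finite}
Outside a finite set of graphs, which is independent of the field, every $3$-connected trivalent graph satisfies
\[
\min\{i:\, \beta_{i,i+2}\neq0\}=c(G)-2 \ .
\]
This holds in particular whenever $c(G)\geq35$, and whenever $g>146982$.
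\end{Corollary}

\begin{proof}
For $c\geq35$ we have $2^{c/2}>c(c-1)(4c-5)$, so Theorem~\ref{thm:main} applies by Lemma~\ref{lem:girth}. For $c\leq34$ we have $c(c-1)(4c-5)\leq146982$.
\end{proof}

By Proposition~\ref{prop:gor} the ring $R/J_G$ has the Hilbert function of a smooth canonical curve. This gives the usual identity
\begin{equation}\label{eq:hilb}
\beta_{i,i+1}-\beta_{i-1,i+1}=i\binom{g-2}{i+1}-(g-1-i)\binom{g-2}{i-2}
\end{equation}
for $1\leq i\leq g-2$. In the situation of Theorem~\ref{thm:main} the second term on the left vanishes for $i\leq c-2$. So \eqref{eq:hilb} computes $\beta_{i,i+1}$ in this range, and \eqref{eq:sym} gives the other end of the resolution.

\begin{Example}\label{exam:petersen}
Some hypothesis is needed in Theorem~\ref{thm:main}. The Petersen graph has $g=6$ and $c=5$. By \eqref{eq:sym} and \eqref{eq:hilb} we have $\beta_{2,4}=\beta_{2,3}\geq5$, although $2<c-2$. Similarly, the Heawood graph has $g=8$ and $c=6$, while $\beta_{3,5}=\beta_{3,4}\geq21$.
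\end{Example}

\begin{Remark}
We have not determined the values of the Betti numbers in the range where both rows of the table are nonzero. Each minimum cyclic cut gives a class as in Proposition~\ref{prop:nonvanishing}. It would be interesting to know whether $\beta_{c-2,c}$ is equal to the number of such cuts for all large graphs.
\end{Remark}

\subsection{Relation to smooth curves}
One of the main uses of divisors on graphs is to control a curve through the dual graph of its reduction. Theorem~\ref{thm:main} does this for syzygies. Recall that a canonical curve satisfies property $N_p$ if $\beta_{i,i+2}=0$ for all $i\leq p$, where the Betti numbers are those of its canonical ring.

\begin{Corollary}
Let $X$ be a smooth curve of genus $g$ over a discretely valued field, of any characteristic and residue characteristic. Suppose that $X$ has stable reduction, and that the dual graph is a $3$-connected trivalent graph $G$ of genus $g$ satisfying the hypothesis of Theorem~\ref{thm:main}. Then the canonical model of $X$ satisfies $N_{c(G)-3}$.
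\end{Corollary}

\begin{proof}
Since $G$ has genus $g$, all components of the geometric special fiber are rational, so this fiber is $C_G$. The modules of sections of the nonnegative powers of the relative dualizing sheaf are free, and their formation commutes with base change. The Koszul complexes computing the Betti numbers of the two fibers are therefore obtained from a single complex of free modules over the valuation ring. The dimension of its homology at the generic point is at most the dimension at the closed point. The assertion now follows from Theorem~\ref{thm:main}(ii).
\end{proof}

\end{document}
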